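\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\newtheorem*{pb}{Problem}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}

\title[Asymptotics of quiddities]{Asymptotic enumeration of quiddities\\ of polygon dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conley and Ovsienko counted the quiddities of 3-periodic dissections and asked for the number of quiddities of arbitrary dissections of an $(n+2)$-gon into $m$ cells. We give an asymptotic formula for this number throughout a range $m\ge(1-\varepsilon)n$, and we do the same for $\ell$-periodic dissections for every $\ell$. For all but finitely many $\ell$ we also find the asymptotics of the total number of $\ell$-periodic quiddities. As an application, we show that for almost every quiddity in our range, any two dissections having it are linked by surgeries of logarithmic size.
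\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a convex polygon with vertices $0,1,\ldots,n+1$ and cut it into $m$ \textit{cells} along non-crossing diagonals, called \textit{chords.} The result is a \textit{dissection.}

\begin{defn}
\begin{itemize}
\item
The \textit{quiddity} of the dissection is $(a_0,\ldots,a_{n+1})$, where $a_i$ is the number of cells containing the vertex $i$.
\item
The dissection is \textit{$\ell$-periodic} if the number of sides of each cell is congruent to $3$ modulo $\ell$. Then $n=m+\ell k$ for an integer $k\ge0$, the \textit{index.}
\end{itemize}
\end{defn}

Every dissection is 1-periodic. Let $Q[\ell]_{n,m}$ be the number of distinct quiddities of $\ell$-periodic dissections with the given $n$ and $m$, and let $Q[\ell]_n:=\sum_mQ[\ell]_{n,m}$. This article is about the asymptotics of these numbers.

\subsection{The Conley-Ovsienko problem}
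Conway and Coxeter \cite{CoCo} introduced quiddities of triangulations in order to classify frieze patterns. A triangulation can be recovered from its quiddity, so $Q[\ell]_{m,m}$ is the Catalan number $C_m$. Ovsienko \cite{Ovs} showed that the 3-periodic quiddities are the positive integer solutions of
\[
\begin{pmatrix}a_0&-1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}a_{n+1}&-1\\1&0\end{pmatrix}=\pm\mathrm{Id}.
\]
Conley and Ovsienko \cite{CO1} then computed $Q[3]_{n,m}$ and the asymptotics of $Q[3]_n$. Their proof rests on the fact that one local move, acting on three cells, links all 3-periodic dissections with a given quiddity.

In Section~1.4 of \cite{CO1} they pose the problem of finding $Q[1]_{n,m}$, and in Section~6 they note that their method gives nothing for $\ell\ne3$. The sequel \cite{CO2} is devoted to this problem. It shows by examples that the local move no longer suffices for $\ell=1$ or $2$, and asks what should replace it. We know of no earlier asymptotic formula for $Q[\ell]_n$, or for $Q[\ell]_{n,m}$ with $k$ proportional to $m$, for any $\ell\neq3$.

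\subsection{The method}
Like \cite{CO1}, we pick one dissection for each quiddity. We take the lexicographically first. The dissections so chosen are those which avoid a certain family of patterns. We make no attempt to classify these patterns. We prove instead that there are few of them, because a quiddity which can be realized in two entirely different ways must repeat itself. We then show that this estimate is enough to force a square root singularity.

Inclusion-exclusion and inversion formulas for trees avoiding patterns are well known; see \cite{Dot,Gir,Lod}. Our analytic use of them is modelled on the lace expansion for lattice trees of Hara and Slade \cite{HS}. From that theory we borrow the expansion along the paths to a few marked points, and the idea of differentiating the inverse square of the ``susceptibility''.

\subsection{Remarks and a problem}
Our arguments require the non-triangular cells to be a small, though fixed, proportion of all cells. The constants are effective but poor. Thus we solve the problem of \cite{CO1} asymptotically in a linear range of $m$, and not for all $m$. In particular, we leave the following open.

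\begin{pb}
Does Theorem~\ref{UniThm} below hold for every $\ell$, and above all for $\ell=1$?
\end{pb}

\subsection{Organization}
The main results are stated in Section~\ref{ResSec}. Section~\ref{CanSec} introduces canonical dissections and a functional equation for their generating function, and states our main technical result, Theorem~\ref{KeyThm}. Sections~\ref{AsySec} and~\ref{LocSec} deduce the asymptotic formulas from it. Sections~\ref{MovSec} and~\ref{KeySec} prove it. Section~\ref{SurSec} gives the application to surgery.

\section{Quiddity generating functions}\label{ResSec}

From now on all dissections are $\ell$-periodic. Set
\[
q_m(t):=\sum_{k\ge0}Q[\ell]_{m+\ell k,m}\,t^k,\qquad
Y(x,t):=1+\sum_{m\ge1}q_m(t)\,x^m .
\]
The bivariate generating function $Q[\ell](z,w)$ of \cite{CO1} is $Y(wz,z^\ell)$.

\subsection{The bivariate generating function}

\begin{thm}\label{WtThm}
There is an absolute constant $\delta>0$ with the following property. Let $\ell\ge1$ and $t_0:=3^{-\ell}\delta$. There are positive functions $\rho(t)$ of class $C^2$ and $\gamma(t)$ of class $C^0$ on $[0,t_0)$ such that, uniformly in $t$,
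\[
q_m(t)=\frac{\gamma(t)\,\rho(t)^{-m}}{\sqrt\pi\,m^{3/2}}\Big(1+O\big(m^{-1/2}\big)\Big).
\]
Moreover $\rho(0)=1/4$, $\gamma(0)=1$, and $\rho'(0)<0$.
\end{thm}

Equations for $\rho$ and $\gamma$ are given in \eqref{rhogamma}. Define
\[
\alpha(t):=-t\rho'(t)/\rho(t),\qquad \sigma(t)^2:=t\alpha'(t).
\]
Since $\alpha(0)=0$ and $\alpha'(0)>0$, the function $\alpha$ has an inverse near $0$.

\begin{thm}\label{MainThm}
For every $\ell\ge1$ there is an $\varepsilon>0$ such that, as $k\to\infty$, uniformly in $m\ge k/\varepsilon$,
\[
Q[\ell]_{m+\ell k,\,m}\sim\frac{\gamma(t)}{\pi\sqrt2\,\sigma(t)}\,
\frac{\rho(t)^{-m}\,t^{-k}}{m^{2}},\qquad\text{where } t:=\alpha^{-1}(k/m).
\]
For fixed $k$ and $m\to\infty$, we have $Q[\ell]_{m+\ell k,m}\sim C_m\,(\alpha'(0)m)^k/k!$.
\end{thm}

For arbitrary dissections, that is, for $\ell=1$, we will see that $\alpha'(0)=2$.

\subsection{The univariate generating function}

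\begin{thm}\label{UniThm}
For all sufficiently large $\ell$ there are $\rho_\ell,\gamma_\ell>0$ such that
\[
Q[\ell]_n=\frac{\gamma_\ell\,\rho_\ell^{-n}}{\sqrt\pi\,n^{3/2}}\Big(1+O\big(n^{-1/2}\big)\Big).
\]
\end{thm}

The dissections themselves obey estimates of the same shape; see \cite{FN} for $\ell=1$. However, in Theorem~\ref{UniThm}, and in Theorem~\ref{WtThm} for $t>0$, the quiddities are exponentially fewer than the dissections (Proposition~\ref{StrictProp}).

\subsection{Surgery}
A \textit{pattern} in a dissection is a non-empty set of cells which is connected across chords. It is a dissection of a sub-polygon. By a \textit{surgery of size $r$} we mean the replacement of a pattern with $r$ cells by another dissection of the same sub-polygon with the same quiddity. The move of \cite{CO1} is a surgery of size~$3$.

\begin{thm}\label{SurThm}
For every $\ell$ there are $\varepsilon,C>0$ such that the following holds as $k\to\infty$ with $k\le\varepsilon m$. For all but a proportion $O(1/m)$ of the quiddities counted by $Q[\ell]_{m+\ell k,m}$, any two dissections with that quiddity are linked by surgeries of size at most $C\log m$.
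\end{thm}

\section{Canonical dissections}\label{CanSec}

\subsection{Codes and words}
Call $(n+1,0)$ the \textit{base edge} and the other $n+1$ edges \textit{leaves.} The cells form a plane tree, rooted at the \textit{base cell} containing the base edge, so we may speak of their children and ancestors. A pattern is based at its side nearest to the base edge.

Walk around the polygon from $0$ to $n+1$. Write $\e$ for each edge, an opening bracket at the first end of each chord, and a closing bracket at its second end, the closing brackets at a vertex coming first. This is the \textit{code} of the dissection. Chords correspond to matched pairs of brackets, so the code determines the dissection. Replacing every bracket by the letter $\cc$ gives the \textit{word}
\[
\cc^{a_0-1}\,\e\,\cc^{a_1-1}\,\e\cdots\e\,\cc^{a_{n+1}-1},
\]
which carries the same information as the quiddity. A \textit{common pair} of two dissections with the same word is a pair of positions matched in both codes.

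\begin{defn}
\begin{itemize}
\item
A dissection is \textit{canonical} if its code is lexicographically first among the dissections with its word.
\item
It is \textit{movable} if it has a chord, and some dissection with the same word has no common pair with it.
\item
It is \textit{forbidden} if it is movable and not canonical.
\end{itemize}
\end{defn}

Thus $Y-1$ is the generating function of the canonical dissections.

\begin{ex}
Put $\mathsf g:=\e^{\ell-1}$. The codes
\[
(\,\mathsf g\,(\,\e\e\,(\,\e\e\,)\,\mathsf g\,)\,\e\e\,)\,\e,\qquad
(\,\mathsf g\,(\,\e\e\,)\,\e\e\,)\,\mathsf g\,(\,\e\e\,)\,\e
\]
are $\ell$-periodic, with the same word and no common pair. So forbidden dissections exist for every $\ell$. The case $\ell=1$ is an octagon appearing in \cite{CO2}.
\end{ex}

\begin{lem}\label{CutLem}
\begin{enumerate}
\item[(i)]
If $T$ and $T'$ have the same word, then $T'$ is obtained from $T$ by surgeries on disjoint movable patterns of $T$.
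\item[(ii)]
Every pattern in a canonical dissection is canonical. A dissection is canonical if and only if it has no forbidden pattern.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $T$ and $T'$ along the chords given by their common pairs. The word of the piece lying just inside a common pair is found by taking the letters between that pair and collapsing each maximal common pair among them, together with its contents, to $\e$. The base piece is found in the same way from the whole word. Hence corresponding pieces have the same word and no common pair. They are either equal single cells or movable. This proves (i).

A surgery changes the code only at the brackets of the pattern concerned, and these occur in the same order as in the pattern's own code. So replacing a pattern by an earlier one makes the whole code earlier. Conversely, suppose $T'$ is earlier than $T$. Then in (i) the pattern containing the first bracket at which they differ is forbidden.
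\end{proof}

\subsection{Inversion}
Call a set $E$ of chords of $T$ \textit{admissible} if cutting $T$ along $E$ leaves only canonical pieces. By Lemma~\ref{CutLem}, this means that $E$ contains a chord of every forbidden pattern of $T$. Here the chords of a pattern are those separating two of its cells. Define
\begin{equation}\label{PhiDef}
\Phi(y,x,t):=\sum_T\ \sum_{E\text{ admissible}}(-1)^{|E|}\,y^{n+1}x^mt^k,
\end{equation}
where $T$ runs over all dissections. We usually suppress $x$ and $t$. For a multi-index $\nu=(a,b,c)$ put $\partial^\nu:=\partial_y^a\partial_x^b\partial_t^c$ and
\[
F_\nu(x,t):=(\partial^\nu\Phi)(Y(x,t),x,t).
\]
We also write $F_y$, $F_{yx}$, and so on. Finally, set
\[
g:=1-F_y,\qquad \chi:=1+\sum_{T\text{ canonical}}(n+1)\,x^mt^k .
\]
The series $\chi$, the susceptibility, counts canonical dissections with a marked leaf.

\begin{lem}\label{InvLem}
$Y=1+\Phi(Y)$ and $g\chi=1$.
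\end{lem}

\begin{proof}
Let $A(v):=\sum v^{n+1}x^mt^k$, summed over canonical dissections. Splitting off the base piece of $(T,E)$ gives $\Phi(y)=A(y-\Phi(y))$. Since $A$ is divisible by $x$, the equation $Z=A(y-Z)$ has a unique formal solution $Z$. For $y=v+A(v)$ this solution is $A(v)$. Hence $v+A(v)=v+\Phi(v+A(v))$. Evaluate this identity and its $v$-derivative at $v=1$.
\end{proof}

For comparison, the generating function $D$ of all dissections satisfies
\begin{equation}\label{DEq}
D=1+\varphi(D),\qquad \varphi(y):=\frac{xy^2}{1-ty^\ell},
\end{equation}
where $\varphi$ counts single cells and its term $xy^2$ is the triangle.

Write $F\ll G$ if every coefficient of $F$ is bounded in absolute value by the corresponding coefficient of $G$. Our main technical result says that, after $Y$ is substituted for $y$, the series $\Phi$ behaves like a small analytic perturbation of $xy^2$.

\begin{thm}\label{KeyThm}
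There are absolute constants $\kappa\in(1,1.01)$ and $C$ such that the following holds for all sufficiently small $\delta$ and all $\ell$, with $t_0=3^{-\ell}\delta$. For each $\nu=(a,b,c)$ with $a+b+c\le3$ there is a series $R_\nu(y,x,t)$ with non-negative coefficients such that
\[
F_\nu-\partial^\nu(xy^2)\big|_{y=Y}\ \ll\ R_\nu(Y,x,t),\qquad
R_\nu(2\kappa,\kappa/4,\kappa^\ell t_0)\le C\delta\,(\ell t_0)^{-c}.
\]
\end{thm}

All smallness conditions on $\delta$, here and below, are independent of $\ell$.

\section{Asymptotic estimates}\label{AsySec}

In this section we deduce Theorems~\ref{WtThm} and~\ref{UniThm} from Theorem~\ref{KeyThm}. Implied constants are absolute until we say otherwise.

\subsection{The radius of convergence}
Let $\rho(t)$ be the radius of convergence of $Y(\cdot,t)$.

\begin{lem}\label{AprioriLem}
For $0\le t\le t_0$ we have $(1-2^\ell t)/4\le\rho(t)\le1/4$ and $Y(\rho(t),t)\le2\sqrt\kappa$.
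\end{lem}

\begin{proof}
Triangulations give $\rho(t)\le1/4$. If $x\le(1-2^\ell t)/4$, then $1+\varphi(2)\le2$, so iterating \eqref{DEq} gives $Y\le D\le2$. For larger $x<\rho(t)$ we have $x=1/4+O(\delta)$. As long as $Y\le2\kappa$, Theorem~\ref{KeyThm} with $\nu=0$ gives $Y-1-xY^2=O(\delta)$, and so $(Y-2)^2=O(\delta)$. By continuity $Y$ stays below $2\sqrt\kappa$ on $[0,\rho(t))$. Now use monotone convergence.
\end{proof}

We treat two specializations together:
\begin{enumerate}
\item[(I)] $x=z$, with $t\in[0,t_0]$ fixed. Put $\nabla:=x\partial_x$.
\item[(II)] $x=z$ and $t=z^\ell$, where $\ell$ is so large that $4^{-\ell}\le t_0$. Put $\nabla:=x\partial_x+\ell t\partial_t$.
\end{enumerate}
The coefficients of $Y$ are $q_j(t)$ in (I) and $Q[\ell]_j$ in (II). Let $\rho$ be the radius of convergence in $z$. By Lemma~\ref{AprioriLem}, in both cases $(1-\delta)/4\le\rho\le1/4$ and $Y(\rho)\le2\sqrt\kappa$. Put $\cD:=z\,d/dz$.

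\begin{lem}\label{DivLem}
$\chi(\rho)=\infty$.
\end{lem}

\begin{proof}
We use a tree-graph inequality in the manner of \cite{AN}. The operator $\cD$ marks a cell, weighted by its degree in $z$. Remove the marked cell from a canonical dissection. If a leaf is also marked, remove instead the last cell common to the paths from the base to the two marks. The remaining pieces are canonical, so
\[
\cD Y\ll\chi\cdot(\nabla\varphi)(Y),\qquad
\cD\chi\ll\chi^2\,(\nabla\varphi_y)(Y)+\chi^3\,\varphi_{yy}(Y)\,(\nabla\varphi)(Y).
\]
These inequalities remain true if $Y$ and $\chi$ are both truncated at any given degree. Suppose $\chi(\rho)<\infty$. The series $\varphi$ converges in a neighborhood of the values of $(Y,x,t)$ at $z=\rho$. So the right sides are bounded as long as $z$, $Y$, $\chi$ exceed $\rho$, $Y(\rho)$, $\chi(\rho)$ by at most some fixed amount. It follows that the truncations are uniformly bounded on some interval $[\rho,\rho+\eta]$ with $\eta>0$. This contradicts the definition of $\rho$.
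\end{proof}

\begin{prop}\label{StrictProp}
In case {\rm(II)}, and in case {\rm(I)} with $t>0$, the radius $\rho$ is strictly greater than that of $D$.
\end{prop}

\begin{proof}
Suppose the radii are equal. The series $1/(1-\varphi_y(D))$ counts dissections with a marked leaf, so $\varphi_y(D)\le1$ at $\rho$. Non-canonical dissections exist, so $Y(\rho)<D(\rho)$, and $\varphi_y(Y)<1$ at $\rho$. But $\chi\ll1/(1-\varphi_y(Y))$, contradicting Lemma~\ref{DivLem}.
\end{proof}

\subsection{The square root singularity}
We now expand all series in $\zeta:=z/\rho$, and write $\|\cdot\|$ for the sum of the absolute values of the coefficients. Say that a series \textit{has decay $p$} if its $j$th coefficient is $O((j+1)^{-p})$.

\begin{lem}\label{ConvLem}
Suppose $u_1,\ldots,u_s$ have decay $p>0$ and $\|u_i\|\le r_i$. Suppose $R$ converges absolutely at $(\kappa'r_1,\ldots,\kappa'r_s)$ for some $\kappa'>1$. Then $R(u_1,\ldots,u_s)$ has decay $p$, with a constant depending only on the given bounds.
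\end{lem}

\begin{proof}
If $r$ non-negative integers sum to $j$, one of them is at least $j/r$. So the $j$th coefficient of $u_{i_1}\cdots u_{i_r}$ is at most a constant times $r^{p+1}(j+1)^{-p}\,r_{i_1}\cdots r_{i_r}$. Finally, $r^{p+1}=O(\kappa'^{\,r})$.
\end{proof}

Write $F_\nabla$ and $F_{y\nabla}$ for $\nabla\Phi$ and $\nabla\Phi_y$ evaluated at $y=Y$. By Lemma~\ref{InvLem} and the chain rule,
\begin{equation}\label{ODE}
g\,\cD Y=F_\nabla,\qquad -\cD(g^2)=2F_{yy}F_\nabla+2gF_{y\nabla}.
\end{equation}
The unbounded factor $\cD Y$ has cancelled from the second equation. By Theorem~\ref{KeyThm}, the series $F_{yy}$, $F_\nabla$, $g$, $F_{y\nabla}$, and $Y-zY^2$ differ by $O(\delta)$ in norm from $2z$, $zY^2$, $1-2zY$, $2zY$, and $1$, respectively. Therefore
\begin{equation}\label{bEq}
-\cD(g^2)=4z(Y-zY^2)+O(\delta)=\zeta+O(\delta)
\end{equation}
in norm. Write the left side as $\sum_{i\ge1}b_i\zeta^i$. The series $g$ converges absolutely at $\zeta=1$, and it vanishes there by Lemma~\ref{DivLem}. Hence
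\begin{equation}\label{HEq}
g^2=\sum_{i\ge1}\frac{b_i}{i}(1-\zeta^i)=(1-\zeta)H,\qquad
H:=\sum_{j\ge0}\zeta^j\sum_{i>j}\frac{b_i}{i}.
\end{equation}
By \eqref{bEq}, $\|H-1\|=O(\delta)$ and $H$ has decay $1$.

From here on implied constants may depend on $\ell$ and $\delta$, but not on $t$. By Lemma~\ref{ConvLem}, $H^{-1/2}$ has decay $1$, and it has bounded norm. It follows that
\[
\chi=(1-\zeta)^{-1/2}H^{-1/2}
\]
has decay $1/2$, as one sees by splitting the convolution at its midpoint. In both (I) and (II), a dissection of degree $j$ in $z$ has at least $j+1$ leaves. So $Y$ has decay $3/2$.

By Theorem~\ref{KeyThm} and Lemma~\ref{ConvLem}, all the $F_\nu$ of order at most $3$ now have decay $3/2$. By \eqref{ODE} and \eqref{HEq} so does $H$, and therefore so does $G:=F_\nabla H^{-1/2}$. We have $\cD Y=(1-\zeta)^{-1/2}G$, and for $i\le j/2$,
\[
[\zeta^{j-i}](1-\zeta)^{-1/2}=(\pi j)^{-1/2}+O\big((i+1)j^{-3/2}\big).
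\]
The terms of $G$ of degree $i>j/2$ contribute $O(1/j)$ to $[\zeta^j]\cD Y$. Thus
\[
j\,[\zeta^j]Y=\gamma\,(\pi j)^{-1/2}+O(1/j),\qquad \gamma:=G|_{\zeta=1}.
\]
At $\zeta=1$ we have $g=0$, so $2zY=1+O(\delta)$ and $F_\nabla=1+O(\delta)$. Hence $\gamma$ is close to~$1$. Also $H=\sum b_i=2F_{yy}F_\nabla$ there. So $\rho$ and $\gamma$ satisfy
\begin{equation}\label{rhogamma}
F_y=1,\qquad \gamma=\sqrt{F_\nabla/2F_{yy}}\qquad\text{at } z=\rho .
\end{equation}
Case (II) is Theorem~\ref{UniThm}. Case (I) is the estimate in Theorem~\ref{WtThm}.

\subsection{Dependence on $t$}
To finish the proof of Theorem~\ref{WtThm} we must check the properties of $\rho$ and $\gamma$. The domain of convergence of a series with non-negative coefficients is logarithmically convex. So $\rho$ is continuous on $(0,t_0)$, and it is continuous at $0$ by Lemma~\ref{AprioriLem}. Uniform decay $3/2$ shows that the $F_\nu$ of order at most $3$ are continuous on the region $0\le x\le\rho(t)$. By \eqref{rhogamma}, $\gamma$ is continuous.

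By \eqref{bEq}, $\partial_x(g^2)$ is close to $-4$ for $1/8\le x<\rho(t)$. Hence for small $\eta>0$ the equation $g=\eta$ defines a smooth curve $x=x_\eta(t)$ inside the domain of convergence. By \eqref{HEq}, $x_\eta\to\rho$ uniformly as $\eta\to0$. Derivatives along this curve satisfy
\[
gY'-F_x\,x_\eta'=F_t,\qquad F_{yy}Y'+F_{yx}\,x_\eta'=-F_{yt}.
\]
The determinant of this system is $-\frac12\partial_x(g^2)$, which is close to $2$. So $x_\eta'$ and $Y'$ are rational functions of the $F_\nu$ of order at most $2$, with denominator bounded away from zero. By the chain rule, $x_\eta''$ is such a function of the $F_\nu$ of order at most~$3$. Thus $x'_\eta$ and $x''_\eta$ converge locally uniformly. We conclude that $\rho$ is $C^2$, with
\begin{equation}\label{rhoprime}
\rho'(t)=-F_t/F_x\qquad\text{at } x=\rho(t).
\end{equation}

The values at $t=0$ come from the Catalan numbers. To see that $\rho'(0)<0$, take a triangulation and add $\ell$ edges to any subset of its childless cells. The resulting words are distinct, because the runs of $\e$ in the word of a triangulation have length at most $2$. Their generating function satisfies $Z=1+xZ^2+xt$, whose radius of convergence is $1/4-t/16+O(t^2)$. So $\rho'(0)\le-1/16$. This proves Theorem~\ref{WtThm}.

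\begin{rem}
Let $\ell=1$. Proposition~\ref{MovProp} below shows that all dissections of index at most $1$ are canonical, so $\Phi\equiv\varphi$ modulo $t^2$. Then \eqref{rhoprime} gives $\rho'(0)=-1/2$, that is, $\alpha'(0)=2$.
\end{rem}

\section{Fixing the index}\label{LocSec}

Here we prove Theorem~\ref{MainThm}. By Theorem~\ref{WtThm}, $q_m(s/m)/C_m\to\exp(\alpha'(0)s)$ for every $s\ge0$. These are series in $s$ with non-negative coefficients, so their coefficients converge. This is the statement for fixed $k$.

Choose $t_1<t_0/2$ such that $\alpha'>0$ on $[0,2t_1]$, and put $\varepsilon:=\alpha(t_1)$. Consider any sequence of pairs $(m,k)$ with $k\to\infty$ and $k\le\varepsilon m$, and let $\alpha(t)=k/m$. The quantities $k$, $mt$, and $v:=m\sigma(t)^2$ are within constant factors of each other.

Choose a random word with $m$ cells, giving each word of index $j$ the probability $t^j/q_m(t)$. Let $K$ be its index. Then
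\[
Q[\ell]_{m+\ell k,m}=q_m(t)\,t^{-k}\,\mathbb P(K=k),
\]
so it suffices to show that $\mathbb P(K=k)\sim(2\pi v)^{-1/2}$.

For fixed real $s$ put $h:=s/\sqrt v$. The first two derivatives of $h\mapsto-\log\rho(te^h)$ are $\alpha(te^h)$ and $\sigma(te^h)^2\sim\sigma(t)^2$. So Theorem~\ref{WtThm} gives
\[
\mathbb E\,e^{h(K-k)}=e^{-hk}\,q_m(te^h)/q_m(t)\longrightarrow e^{s^2/2}.
\]
By the continuity theorem for moment generating functions, $(K-k)/\sqrt v$ is asymptotically standard normal. We pass to a local limit by means of the next lemma.

\begin{lem}
There is a $c>0$ such that for $|\theta|\le\pi$,
\[
|\mathbb E\,e^{i\theta K}|\le e^{-cmt\theta^2}+O(e^{-cm}).
\]
\end{lem}

\begin{proof}
Call a maximal run of letters $\e$ \textit{long} if its length is at least $2$, and let $J$ be the number of long runs. In any dissection with the given word, all the edges of a run lie in a single cell. So we may lengthen or shorten a long run by $\ell$, provided it stays long, and the result is again the word of a dissection.

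Condition on the word obtained by shortening all long runs as far as possible. Then $K$ is a constant plus a sum of $J$ independent geometric variables, each with characteristic function $(1-t)/(1-te^{i\theta})$. This has modulus at most $e^{-c't\theta^2}$ for an absolute $c'>0$.

It remains to show that $\mathbb P(J<m/20)$ is exponentially small. Each childless triangle gives a long run. Count all dissections at $x=1/3$, with an extra factor $1/20$ for each childless triangle. Their total weight is the least solution of
\[
Z=\frac13\Big(\frac1{20}+2Z+Z^2\Big)+\frac13(1+Z)^2\sum_{j\ge1}\big(t(1+Z)^\ell\big)^j .
\]
For small $\delta$ the right side is less than $1/10$ at $Z=1/10$, so $Z\le1/10$. The words with $J<m/20$ therefore contribute at most $(3\cdot20^{1/20})^m<3.5^m$ to $q_m(t)$, whereas $q_m(t)\ge C_m$.
\end{proof}

By Fourier inversion,
\[
\sqrt v\;\mathbb P(K=k)=\frac1{2\pi}\int_{-\pi\sqrt v}^{\pi\sqrt v}\mathbb E\,e^{is(K-k)/\sqrt v}\,ds .
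\]
The integrand tends to $e^{-s^2/2}$. By the lemma it is bounded by a fixed Gaussian, plus a term whose integral tends to zero. So the right side tends to $(2\pi)^{-1/2}$, and Theorem~\ref{MainThm} follows.

\section{Counting movable dissections}\label{MovSec}

We now begin the proof of Theorem~\ref{KeyThm}. This section and the next do not use Sections~\ref{AsySec} and~\ref{LocSec}.

The \textit{excess} of a cell is its number of sides minus $3$. The excess of a dissection is the sum $d=\ell k$ of the excesses of its cells. A dissection with $N$ chords has $N+1$ cells and $N+d+2$ leaves. Both $N$ and $d$ are determined by the word.

\subsection{The basic estimate}
There are about $2^N$ ways to arrange $N$ triangles in a strip. What matters in the next result is that $8/5$ is smaller than $2$.

\begin{prop}\label{MovProp}
A movable dissection has excess at least $2$. There is an absolute constant $B$ such that at most $(8/5)^NB^d$ movable dissections have $N$ chords and excess~$d$.
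\end{prop}

\begin{proof}
We count pairs $P,P'$ with the same word and no common pair. Close the word into a circle by adding an $\e$ for the base edge. The $2N$ letters $\cc$ divide the circle into $2N$ \textit{gaps,} each a possibly empty run of letters $\e$. In either dissection, a cell having $j$ chords among its sides owns the $j$ gaps between consecutive ones. Its number of sides is $j$ plus the total length of these gaps.

Call a cell an \textit{ear} if $j=1$, \textit{plain} if it is a triangle with $j=2$, and \textit{special} if it is not plain. The two gaps of a plain cell have lengths $0$ and $1$, in some order.

The gap of an ear of $P$ has length at least $2$. Since there is no common pair, it is owned in $P'$ by a cell with $j\ge2$. If such a cell owns $r\ge1$ gaps of length at least $2$, its excess is at least $2r-1\ge r$. So $P$ has at most $d$ ears. It has at least two, so $d\ge2$.

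The cells form a tree, so the sum of $j-2$ over the cells with $j\ge3$ is the number of ears minus $2$. These cells therefore own at most $3d$ gaps. At most $d$ special cells have $j=2$. In all, the special cells of $P$ own at most $6d$ gaps. The total length of the gaps of a cell is its excess plus $3-j$, so these gaps have total length at most $4d$. The same holds for $P'$.

We reconstruct the pair in four steps. Put $b:=\binom{N+d}{d}$.

\begin{enumerate}
\item
Choose the two bracket sequences, ignoring the letters $\e$. Each occurrence of $()$ is an ear. So each sequence has at most $d$ runs of opening brackets and at most $d$ runs of closing brackets. This gives at most $b^4$ choices. Then choose the excesses of all cells of $P$ and $P'$, in at most $b^2$ ways. We now know which cells are plain.

\item
Choose the lengths of the gaps owned by a special cell of $P$ or $P'$. There are at most $\binom{10d}{4d}^2\le2^{20d}$ choices.

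\item
Form a graph on the gaps, with one edge joining the two gaps of each plain cell of $P$ and of $P'$. Adjacent gaps have lengths summing to $1$, so one length determines all those in its component. A component not yet determined is a cycle whose edges come alternately from $P$ and $P'$. It cannot have length $2$: the two gaps of a plain cell determine its two matched pairs, which would then be common. So it has at least $4$ gaps. There are thus at most $N/2$ such cycles, with $2$ choices for each.

\item
Locate the base edge in the gap between the last and first brackets. There are at most $d+2\le2^d$ choices.
\end{enumerate}

The total is at most $2^{N/2+21d}\,b^6$. The binomial theorem gives $b\le1.01^N101^d$. Since $\sqrt2\cdot1.01^6<8/5$, we may take $B=2^{21}101^6$.
\end{proof}

\begin{rem}
The two matchings form a system of meanders with few minimal arcs. Meanders of this kind are studied, for other purposes, in \cite{DGZZ}.
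\end{rem}

\subsection{Witnesses}
Proposition~\ref{MovProp} is useful only if $d$ is small compared with $N$. In the opposite case we use the small weight of the non-triangular cells. Fix absolute constants $M\ge1$ and $\lambda>1$ such that
\[
B^{1/M}\le1.01,\qquad \lambda\le1.01,\qquad \lambda^{4M+2}\le1.1 .
\]

\begin{defn}
A \textit{witness} is a dissection of positive excess $d$ such that either
\begin{enumerate}
\item[(a)] it is movable and $N>Md$, or
\item[(b)] it has at most one childless triangle and $N\le Md$.
\end{enumerate}
\end{defn}

In particular, a single non-triangular cell is a witness.

\begin{lem}\label{WitLem}
Let $\Gamma$ be a path of cells in a movable dissection $P$, starting at its base cell. Then some pattern of $P$ containing $\Gamma$ is a witness.
\end{lem}

\begin{proof}
If $N>Md$, take $P$. Otherwise take $\Gamma$ together with all non-triangular cells and their ancestors. This pattern has the same excess as $P$ and no more chords. Only the end of $\Gamma$ can be a childless triangle in it.
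\end{proof}

Define
\[
W(y,x,t):=\sum_{\text{witnesses}}\lambda^N\,y^{N+d+2}\,x^{N+1}\,t^{k}.
\]

\begin{lem}\label{WLem}
$W(2\lambda,\lambda/4,\lambda^\ell t_0)=O(\delta)$, with an absolute constant.
\end{lem}

\begin{proof}
At this point $\lambda xy=\lambda^3/2$ and $ty^\ell\le\delta$. By Proposition~\ref{MovProp}, the witnesses of type (a) contribute at most
\[
\lambda^3\sum_{k\ge1}\delta^k\sum_{N\ge0}\Big(\frac85\cdot1.01\cdot\frac{\lambda^3}2\Big)^N=O(\delta).
\]

For type (b) we have $\lambda^N\le\lambda^{-3N}\lambda^{4Md}$. So at the cost of a factor $\lambda^3$ we may drop $\lambda^N$, if we replace $x$ by $\xi:=1/(4\lambda^2)$ and $t$ by $\tau:=\lambda^{(4M+1)\ell}t_0$. Put $\beta:=(1-1/\lambda)/3$. Count all dissections with these weights, and with an extra factor $\beta^2$ for each childless triangle. Their total weight is the least solution of
\[
Z=\xi\big(\beta^2y^2+2yZ+Z^2\big)+\xi(y+Z)^2\sum_{j\ge1}\big(\tau(y+Z)^\ell\big)^j,\qquad y=2\lambda .
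\]
Note that $\xi y^2=1$, $2\xi y=1/\lambda$, and $\tau(y+\beta)^\ell\le\delta$. First take $\delta=\delta_0:=\beta^2/3$. At $Z=\beta$ the right side is then at most
\[
\beta^2+\beta/\lambda+\beta^2+3\delta_0=\beta .
\]
So $Z\le\beta$, and the dissections with at most one childless triangle have weight at most $1/\beta$ without the extra factor. Witnesses have $k\ge1$, so for $\delta\le\delta_0$ this bound is multiplied by $\delta/\delta_0$.
\end{proof}

Set $\kappa:=\lambda^{1/48}$. Since $\lambda^\ell-\kappa^\ell\ge\ell(\lambda-\kappa)$, Cauchy's estimates give
\begin{equation}\label{Cauchy}
\partial^\nu W(2\kappa,\kappa/4,\kappa^\ell t_0)=O\big(\delta(\ell t_0)^{-c}\big)
\end{equation}
for $\nu=(a,b,c)$ of order at most $3$, again with an absolute constant.

\section{Bounding the inverse series}\label{KeySec}

In this section we complete the proof of Theorem~\ref{KeyThm}. We do not estimate \eqref{PhiDef} term by term. The substitution $y=Y$ cancels most of it, and we estimate what is left.

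\subsection{Skeletons}
Regard a cell with $3+\ell j$ sides as holding $j$ units of index. Applying $\partial^\nu$ to \eqref{PhiDef} amounts to marking, in order, $a$ distinct leaves, $b$ distinct cells, and $c$ distinct units. Each mark belongs to a cell. The \textit{skeleton} of a marked dissection consists of the base cell and the paths from it to these cells. Let $L$ be the number of chords of the skeleton, and define
\[
\mu(T):=\sum_E(-1)^{|E|},
\]
the sum being over the admissible sets $E$ contained in the skeleton.

\begin{lem}\label{SkelLem}
$F_\nu=\sum_T\mu(T)\,x^{m-b}t^{k-c}$, where $T$ runs over the marked dissections.
\end{lem}

\begin{proof}
Consider a term of $\partial^\nu\Phi$. There are no marks beyond a chord of $E$ lying outside the skeleton. Cut at those of these chords which are nearest the base, and discard what lies beyond. This leaves a marked dissection with an admissible set contained in its skeleton. Conversely, each unmarked leaf of the latter may independently be kept, with weight $y$, or be made a chord of $E$ with any admissible pair beyond it, with total weight $-\Phi(y)$. By Lemma~\ref{InvLem}, $y-\Phi(y)=1$ at $y=Y$.
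\end{proof}

\begin{lem}\label{MuLem}
If there are at most three marks, then $|\mu(T)|\le(L+1)^{10}$.
\end{lem}

\begin{proof}
First consider a family of intervals in $\{1,\ldots,r\}$. We claim that the sum of $(-1)^{|E|}$ over the subsets $E$ meeting all of them is $0$ or $\pm1$. This is clear for $r=0$. If no interval contains $1$, adding or removing $1$ cancels all terms. Otherwise let $[1,s]$ be the shortest interval containing $1$. The same involution cancels the sets meeting $[2,s]$. Those left have $E\cap[1,s]=\{1\}$, and they give a sum of the same kind on $\{s+1,\ldots,r\}$. The claim follows by induction.

The chords of the skeleton split into at most five unbranched paths. On each path, specify the first and last chord of $E$, or that there is none. There are at most $(L+1)^{10}$ specifications. Fix one, and call the chords strictly between a first and a last chord \textit{free.}

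A forbidden pattern meets the skeleton in a connected set. Suppose it contains none of the specified chords. If it has no free chord, then no $E$ is admissible. Otherwise its chords in the skeleton form an interval of free chords on a single path. So the sum over the free chords is zero or a product of sums as in the claim.
\end{proof}

\begin{lem}\label{CoverLem}
Suppose that there are at most three marks, $L\ge1$, and $\mu(T)\ne0$.
\begin{enumerate}
\item[(i)]
The sub-dissections attached to the skeleton are canonical.
\item[(ii)]
$T$ contains disjoint witnesses, with base cells in the skeleton, which have at least $L/6$ chords in all.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because some subset of the skeleton is admissible.

Every chord of the skeleton is a chord of a forbidden pattern, since otherwise adding or removing it would cancel all terms of $\mu(T)$. The skeleton contains a path $\Gamma$ which starts at the base cell and has at least $L/3$ chords. A pattern meeting $\Gamma$ does so in a segment beginning at its own base cell.

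Choose a minimal family of forbidden patterns covering the chords of $\Gamma$, and list their segments in order. By minimality, the $i$th and $(i+2)$nd segments share no cell. The corresponding patterns are then disjoint, because the cell of $\Gamma$ nearest to a common cell would lie in both. Either the odd-numbered or the even-numbered segments contain at least $L/6$ chords in all. Apply Lemma~\ref{WitLem} to each of them.
\end{proof}

\subsection{Proof of Theorem~\ref{KeyThm}}
We split the sum in Lemma~\ref{SkelLem} according to $L$.

\medbreak\noindent
\textit{The terms with $L=0$.}
Here all marks belong to the base cell, and $\mu(T)$ is $1$ if $T$ is canonical and $0$ if not. On the other hand, $\partial^\nu(xy^2)|_{y=Y}$ counts marked base triangles with arbitrary canonical dissections attached to their unmarked leaves.

The two counts differ only through two kinds of $T$: canonical ones whose base cell is not a triangle, and non-canonical ones consisting of a triangle with canonical dissections attached. In the first case the base cell is a witness. In the second it lies in a forbidden pattern, and so in a witness by Lemma~\ref{WitLem}. In both cases $T$ is a marked witness with canonical dissections attached. So the difference is $\ll(\partial^\nu W)(Y)$.

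\medbreak\noindent
\textit{The terms with $L\ge1$.}
For each $T$ with $\mu(T)\ne0$ fix witnesses as in Lemma~\ref{CoverLem}. Let $N_*\ge L/6$ be their total number of chords. By Lemma~\ref{MuLem}, for an absolute constant $C_1$,
\begin{equation}\label{muBound}
|\mu(T)|\le C_1\lambda^{L/12}\le C_1\,\lambda^{N_*}\,\kappa^{-4L}.
\end{equation}

Define the \textit{nodes} of $T$ to be the chosen witnesses and the remaining cells of the skeleton. They form a rooted tree, are joined by chords of the skeleton, and carry all the marks. The rest of $T$ consists of canonical dissections attached to them. Distribute the factor $\lambda^{N_*}$ among the witnesses. A single node is then counted by
\[
V:=xy^2+W .
\]

Every childless node carries a mark. So at most five nodes are marked or have more than one child, and each of these has at most three marks and children together. Such a node contributes a derivative of $V$ at $y=Y$, with one $\partial_y$ for each child and the appropriate derivative for each mark.

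All other nodes are unmarked and have one child. They form a possibly empty chain leading to each of the former nodes. Give each of them one factor $\kappa^{-4}$ from \eqref{muBound}, namely that of the chord leading to its child, and discard the unused factors. A chain then contributes $(1-\kappa^{-4}V_y)^{-1}$.

Let $S_\nu[V]$ be the sum of the resulting products, over the boundedly many shapes of the tree and placements of the marks. In each product the $t$-derivatives have total order $c$. At least one node is a witness, so we may remove the terms in which every node is a single triangle. Thus the terms of $F_\nu$ with $L\ge1$ are $\ll C_1(S_\nu[V]-S_\nu[xy^2])$, evaluated at $y=Y$.

\medbreak
We may therefore take
\[
R_\nu:=\partial^\nu W+C_1\big(S_\nu[V]-S_\nu[xy^2]\big),
\]
omitting the second term if $\nu=0$. At the point $(2\kappa,\kappa/4,\kappa^\ell t_0)$ we have
\[
\kappa^{-4}V_y=\kappa^{-2}+O(\delta),
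\]
which is bounded away from $1$ for small $\delta$. So the geometric series converge, and \eqref{Cauchy} gives $R_\nu=O(\delta(\ell t_0)^{-c})$ at this point. This proves Theorem~\ref{KeyThm}, and with it Theorems~\ref{WtThm}, \ref{MainThm}, and~\ref{UniThm}.
\hfill$\Box$

\section{Surgery on typical dissections}\label{SurSec}

We finish by proving Theorem~\ref{SurThm}. Keep the notation of Section~\ref{LocSec}, decreasing $t_1$, and hence $\varepsilon$, so that $(3B)^\ell t_1\le1/2$.

Cutting out a pattern from a canonical dissection leaves canonical pieces. So the generating function of the canonical dissections containing a movable pattern with at least $N_0$ chords is $\ll\chi\cdot U$, where, by Proposition~\ref{MovProp}, we may take
\[
U:=\sum_{N\ge N_0}\ \sum_{j\ge1}(8/5)^NB^{\ell j}\,x^{N+1}\,t^j\,Y^{N+\ell j+2}.
\]
At $x=\rho(t)$, Lemma~\ref{AprioriLem} gives $\frac85xY<0.9$, so $U=O(0.9^{N_0})$ there. By Section~\ref{AsySec}, the coefficients of $\chi$ in the variable $x/\rho(t)$ are bounded. Therefore the number of these dissections with $m$ cells and index $k$ is
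\[
O\big(0.9^{N_0}\,\rho(t)^{-m}\,t^{-k}\big).
\]
By Theorem~\ref{MainThm}, they form a proportion $O(m^2\,0.9^{N_0})$ of all canonical dissections with $m$ cells and index $k$. For $N_0=\lceil30\log m\rceil$ this is $O(1/m)$.

For every other quiddity, each movable pattern of the canonical dissection has at most $N_0$ cells. By Lemma~\ref{CutLem}(i), every dissection with that quiddity is obtained from the canonical one by surgeries of size at most $N_0$. Surgeries are reversible, so the theorem follows.
\hfill$\Box$

\end{document}
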